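\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\bar\partial}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}

\title[Hypersurface convexity of arbitrary compact sets]{Hypersurface convexity of arbitrary compact sets and flat semipositive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

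\begin{abstract}
Let $K$ be any proper compact subset of a projective or Stein manifold $X$ of dimension $n$. We prove that $X\setminus K$ is a union of positive divisors if and only if $K$ is the zero set of a closed semipositive form in a Hodge class that is bounded near $K$ by $\exp(-\dist(\cdot,K)^{-a})$ for some $a>2n$. The exponent $2n$ is sharp. It is also equivalent that $dd^c\varphi$ extend to a positive current in a Hodge class for every bounded plurisubharmonic function $\varphi$ near $K$; smooth strictly plurisubharmonic functions do not suffice. This removes the sublevel set hypothesis from the criteria of Nemirovski and of Boudreaux, Gupta and Shafikov.
\end{abstract}

\maketitle

\section{Introduction}

A compact set $K\subset\Cn$ is rationally convex when its complement is covered by algebraic hypersurfaces disjoint from $K$. For special classes of sets, this property is detected by a single closed form. Duval and Sibony~\cite{DS} proved that a totally real submanifold is rationally convex exactly when it is isotropic for some K\"ahler form. Nemirovski~\cite{Ne} proved that a compact sublevel set of a strictly plurisubharmonic (psh) function $\varphi$ is rationally convex exactly when $dd^c\varphi$ extends to a K\"ahler form. These theorems were carried over to projective and Stein manifolds by Guedj~\cite{Gu} and by Boudreaux, Gupta and Shafikov~\cite[Theorems 1.1 and 1.2]{BGS}, respectively. For a general compact set, the available criterion \cite[Theorem 1.3]{BGS} asks for a whole neighborhood basis of such sublevel sets. Our aim is to give criteria that assume nothing about $K$ or its neighborhoods.

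Throughout, $X$ is a connected projective or Stein manifold of dimension $n$ with a fixed Hermitian metric, and $d_K$ is the distance to $K$. We treat the three notions of \cite{BGS} together, and write \emph{convex} for any one of them: rational convexity in a projective manifold, convexity with respect to hypersurfaces in a Stein manifold, and convexity with respect to principal hypersurfaces in a Stein manifold. A \emph{Hodge class} is an integral class that contains a K\"ahler form; in the third case only the zero class is allowed.

\begin{theorem}\label{T:main}
For a compact set $K\subsetneq X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is convex.
\item[(b)] $K$ is the zero set of a smooth closed $(1,1)$-form $\theta\ge0$ in a Hodge class such that, for some $a>2n$,
\begin{equation}\label{E:flat}
|\theta|\le\exp(-d_K^{-a})\quad\text{near }K.
\end{equation}
\item[(c)] For every bounded psh function $\varphi$ defined near $K$, $dd^c\varphi$ extends off a neighborhood of $K$ to a closed positive current on $X$ in a Hodge class.
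\end{enumerate}
If $K$ is convex, then $\theta$ can be taken strictly positive off $K$, with \eqref{E:flat} valid for every $a$.
\end{theorem}

For a sublevel set, one function is enough in (c). It need not be smooth or strictly psh, and the extension need not be smooth or strictly positive.

\begin{cor}\label{C:sub}
Let $\varphi$ be a continuous psh function on an open set $U\subset X$, and suppose that $K=\{\varphi\le0\}\neq X$ is compact. Then $K$ is convex if and only if $dd^c\varphi$ extends off a neighborhood of $K$ to a closed positive current in a Hodge class.
\end{cor}

This contains the difficult implication in the main theorems of \cite{BGS}. Shafikov~\cite{Sh} recently showed that integrality cannot be omitted from those theorems in general, but that it can be omitted on a Stein manifold for which $H_2(X,\Z)$ is the direct sum of a free group and a torsion group. In (b) and in Corollary~\ref{C:sub} we use only that the class is \emph{admissible} in the sense of Section~\ref{S:conv}. For hypersurface convexity on the manifolds just mentioned, every class is admissible, so there (b) extends Shafikov's positive result to all compact sets.

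One might hope that the vanishing of $\theta$ on $K$, perhaps to infinite order, would suffice in (b), and that smooth strictly psh functions would suffice in (c). Both hopes fail, and the exponent $2n$ cannot be lowered.

\begin{theorem}\label{T:ex}
Let $n\ge2$ and $0<a<2n$. There is a compact set $K\subset\Cn$ that is not rationally convex and has the following properties.
\begin{enumerate}
\item[(i)] Some smooth closed $(1,1)$-form on $\Cn$ vanishes on $K$, is strictly positive off $K$, and satisfies \eqref{E:flat}.
\item[(ii)] For every smooth strictly psh function $\varphi$ defined near $K$, $dd^c\varphi$ extends off a neighborhood of $K$ to a K\"ahler form on $\Cn$.
\end{enumerate}
\end{theorem}

We do not settle the endpoint $a=2n$; our proof of (b)$\Rightarrow$(a) needs $\log(1/|\theta|)$ to grow faster than $d_K^{-2n}\log(1/d_K)$. Nor do we know whether continuous psh functions suffice in (c).

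The implication (a)$\Rightarrow$(b) is essentially in \cite{DS,Gu}, as is the idea of producing hypersurfaces by H\"ormander's method. Criteria for other special classes of sets, some involving degenerate forms, appear in \cite{Ga,BS1,DRL}, and the criterion of \cite{BGS} is applied to hulls in \cite{NRS}. The main step here is Proposition~\ref{P:key}, a quantitative statement for hulls in the spirit of Oka's inequality~\cite{FS}. No pseudoconvex neighborhood is available, so we work with approximately holomorphic sections and remove their holonomy by a pigeonhole argument, an idea used by Donaldson and Sun~\cite{DoSu}. The weights come from the Legendre transform of Kiselman~\cite{Ki} and Demailly~\cite{De94}. The proof of (c)$\Rightarrow$(a) also uses Poletsky's theory of discs, in the form given by Magn\'usson~\cite{Ma}.

\section{Convexity on projective and Stein manifolds}\label{S:conv}

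If $X$ is projective, let $G=\mathrm{Pic}(X)$. If $X$ is Stein, let $G$ be any subgroup of $\mathrm{Pic}(X)$, as in \cite{BS2}; the whole group and the trivial group give the two notions above. The hull $r(K)$ consists of the points $x$ such that every holomorphic section of a positive bundle in $G$ that vanishes at $x$ has a zero on $K$. Thus $K$ is convex when $r(K)=K$, and the Hodge classes are the classes $c_1(L)$ with $L\in G$ positive. On a Stein manifold every line bundle is positive.

Call a class in $H^2(X,\rl)$ \emph{admissible} if it contains a K\"ahler form and if, on each relatively compact open set, it is a real linear combination of classes $c_1(L)$, $L\in G$. Suppose that $X$ is Stein, $G=\mathrm{Pic}(X)$, and $H_2(X,\Z)$ is free modulo torsion. Then the homology of a relatively compact set involves only finitely many basis elements, and the dual coordinates are integral classes. Since every class on $X$ contains a K\"ahler form \cite[Lemma 1]{Sh}, every class is then admissible.

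We take $dd^c=\frac{\I}{\pi}\partial\dbar$. By the $dd^c$-lemma, a closed positive $(1,1)$-current in the class of a K\"ahler form $\Theta$ equals $\Theta+dd^cu$ for a $\Theta$-psh function $u$. We write $\|T\|$ for the mass measure of $T$, $K_\de=\{d_K<\de\}$, $\avg_B$ for the mean over $B$, and $\wt\max(s,t)$ for a regularized maximum that equals $\max(s,t)$ when $|s-t|\ge1$.

By a \emph{large domain} $X'$ we mean $X$ itself if $X$ is projective. If $X$ is Stein, we mean a component, containing a prescribed compact set, of a regular sublevel set of a smooth strictly psh exhaustion $\rho$. Then $H^2(X',\Z)$ is finitely generated. If a section of $L|_{X'}$ vanishes at $x$ and nowhere on $K$, then by the Oka--Weil theorem some global section of $L$ does the same.

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)} and {\rm(a)$\Rightarrow$(c)}]
Let $x\notin K$. Take a section $s$ of a positive bundle in $G$ that vanishes at $x$ and nowhere on $K$, and a smooth positive metric $\phi$ on that bundle. For large $A$, the smooth semipositive form $dd^c\wt\max(\log|s|,\phi-A)$ lies in a Hodge class, vanishes near $K$, and is strictly positive at $x$. Choose a sequence $\beta_1,\beta_2,\dots$ of such forms so that at each point off $K$ one of them is strictly positive.

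Let $|\varphi|<A$ on $U\supset K$, and let $\chi\in C_0^\infty(U)$ equal $1$ near $K$. Some finite sum $\beta$ of the $\beta_l$ is strictly positive on $\supp d\chi$. Extend $\max(\varphi,A-2A\chi)$ by the constant $A$ to a function $\wt\varphi$ on $X$. For a large integer $M$, the current $M\beta+dd^c\wt\varphi$ is positive and equals $dd^c\varphi$ near $K$. This is (c).

For (b), take a large domain $X'\supset K$. Choose $p\geq1$ so that $[\beta_l]=\sum_{j\le p}c_{lj}[\beta_j]$ in $H^2(X',\rl)$ for all $l>p$, and put
\[
\beta=\sum_{j\le p}\beta_j,\qquad \theta'=\beta+\sum_{l>p}\eps_l\Big(\beta_l-\sum_{j\le p}c_{lj}\beta_j\Big).
\]
If the numbers $\eps_l>0$ decrease fast enough, then $\theta'$ is smooth, strictly positive off $K$, and bounded by $\exp(-e^{1/d_K})$ near $K$. Moreover $\theta'=\beta+dd^cg$ on $X'$ with $g$ smooth. In the projective case take $\theta=\theta'$. In the Stein case take $\theta=\beta+dd^c(\chi g+\lambda\circ\rho)$. Here $\chi\in C_0^\infty(X')$ equals $1$ on a large compact set, and $\lambda$ is convex and nondecreasing, with $\lambda\circ\rho=0$ near $K$ and $\lambda'\circ\rho$ large where $\chi\not\equiv1$.
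\end{proof}

\section{Technical preliminaries}

The first lemma is standard. For a ball $B$, we write $\lambda B$ for the concentric ball of $\lambda$ times the radius.

\begin{lemma}\label{L:loc}
Let $B$ be a ball of small radius $\de$ centered in a fixed compact subset of $X$. The following hold with $C$ independent of $B$.
\begin{enumerate}
\item[(i)] If $w$ is psh on $20B$ and $m=\de^{2-2n}\|dd^cw\|(20B)$, then $w=v+\re f$ on $10B$, where $f$ is holomorphic and $\avg_{10B}|v|\le Cm$.
\item[(ii)] If $v$ is psh on $10B$ and $\avg_{10B}|v|\le1/C$, then $\avg_{2B}e^{-2v}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale a chart so that $B$ is close to the unit ball. For (i), subtract from $w$ the Newton potential of its Riesz measure on $15B$, which is $O(m)$ in $L^1$. The remainder $h$ is harmonic. The coefficients of $dd^ch$ are harmonic and $O(m)$ as distributions, hence $O(m)$ in each $C^k(13B)$. The Poincar\'e and Dolbeault lemmas give a potential of $dd^ch$ of size $O(m)$ on $10B$. Part (ii) follows from \cite[Theorem 4.4.5]{Ho}, because $v$ is bounded above by a small number on $9B$ and is small in modulus at some point near the center.
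\end{proof}

The next lemma lets us raise a weight near the places where its curvature has large mass.

\begin{lemma}\label{L:means}
Let $\Theta$ be a K\"ahler form on $X$ and $X'$ a large domain. There are $C_1>1$ and $r_0>0$ such that, to every current $T=\Theta+dd^cu\ge0$ on $X$, one can associate functions $u_r\ge u$ on $X'$ and numbers $\nu(x,r)\geq0$, nondecreasing in $r\in(0,r_0)$, with the following properties.
\begin{enumerate}
\item[(i)] $u_r(x)-u_s(x)=\int_s^r\nu(x,t)\,dt/t$. If $\Theta=dd^c\psi$ on $B(x,C_1r)$, then $\psi(x)+u_r(x)\le\sup_{B(x,C_1r)}(\psi+u)$.
\item[(ii)] $C_1^{-1}\|T\|(B(x,r/C_1))\le r^{2n-2}\nu(x,r)\le C_1\|T\|(B(x,C_1r))$.
\item[(iii)] For $p,c>0$ and $r_1<r_0$, the function $\inf_{0<r<r_1}\big(pu_r+c\log(r_1/r)\big)$ is $(p+C_1c)\Theta$-psh on $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally over $\overline{X'}$ we construct a smooth psh function $\gamma$ and a holomorphic map $\Xi(x,t)\in X$, defined for $t\in\mathbb C^q$ with $|t|<r_0e^{-\gamma(x)}$. It will be a submersion in $t$ and satisfy $\Xi(x,0)=x$.

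If $X\subset\mathbb C^N$ is Stein, take $\gamma=0$ and $\Xi(x,t)=\pi(x+t)$, where $\pi$ is a holomorphic retraction of a neighborhood of $X$ onto $X$. If $X\subset\mathbb{CP}^N$, let $\wt X\subset\mathbb C^{N+1}\setminus\{0\}$ be the cone over $X$. By Serre's theorem, for large $d$ the tangent bundle of $\wt X$ is spanned by holomorphic vector fields $\xi_1,\dots,\xi_q$ with $\xi_j(\lambda z)=\lambda^{d+1}\xi_j(z)$. For a local holomorphic lift $z(x)$, let $\Xi(x,t)$ be the image in $X$ of $\exp(\sum t_j\xi_j)(z(x))$, and let $\gamma=d\cdot\log|z(x)|$. By homogeneity, a change of lift alters the map $\Xi_x(t)=\Xi(x,e^{-\gamma(x)}t)$ only by a rotation of $t$. In both cases the $\Xi_x$ form a compact family of submersions.

Let $\psi$ be a local potential of $\Theta$. Define $\psi(x)+u_r(x)$ to be the mean of $(\psi+u)\circ\Xi_x$ over the sphere $|t|=r$. By the mean value property, $u_r$ does not depend on $\psi$. Let $\nu(x,r)$ be the Lelong ratio of $\Xi_x^*T$ on the ball $|t|<r$, that is, a dimensional constant times $r^{2-2q}$ times its mass there. Then (i) follows from the Lelong--Jensen formula. Part (ii) holds because $\Xi_x$ is a linear projection in coordinates of uniformly bounded distortion.

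For (iii), put $r=e^{\re\zeta+\gamma(x)}$. Then $\psi(x)+u_r(x)$ is the mean of $(\psi+u)(\Xi(x,e^\zeta t))$ over $|t|=1$. So it is psh in $(x,\zeta)$ on the pseudoconvex set $\{\re\zeta+\gamma(x)<\log r_1\}$, and it is independent of $\operatorname{Im}\zeta$. By Kiselman's minimum principle~\cite{Ki}, $\inf_\zeta\big(p(\psi+u_r)-c\re\zeta\big)$ is psh. This infimum is the function in (iii) plus $p\psi+c\gamma-c\log r_1$. Finally, $dd^c\gamma\le C_1\Theta$.
\end{proof}

The last lemma combines Dirichlet's theorem with the search for a gap in a list of numbers. Doing both at once is what gives the sharp exponent.

\begin{lemma}\label{L:pigeon}
Let $0<\eps<1/2$, $k_0\in\mathbb N$, $m_1,\dots,m_N\ge0$ and $\alpha_1,\dots,\alpha_N\in\rl$. There is an integer $k$ with $k_0\le k\le k_0\eps^{-CN}$, where $C$ is absolute, such that
\[
km_i\notin(\eps,1/\eps)\quad\text{and}\quad\dist(k\alpha_i,\Z)\le\eps\qquad\text{for all }i.
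\]
\end{lemma}

\begin{proof}
Put $t_l=3^lk_0$ for $l\ge1$. Call $l$ good if $tm_i\notin(\eps,1/\eps)$ for all $i$ and all $t\in[t_l/2,3t_l/2]$. Each $m_i$ excludes $O(\log(1/\eps))$ values of $l$. Let $q$ be the least integer with $2^q>\lceil1/\eps\rceil^N$. The first $q$ good indices are then $O(N\log(1/\eps))$. Form the $2^q$ subset sums $t$ of the corresponding $t_l$. For two of them, the vectors $(t\alpha_i)\in(\rl/\Z)^N$ lie in the same cube of side at most $\eps$. Let $k>0$ be the difference of these sums. If $l$ is the largest index at which the two subsets differ, then $|k-t_l|<t_l/2$, and so $k$ has all the stated properties.
\end{proof}

\section{Proofs of (b)$\Rightarrow$(a) and Corollary~\ref{C:sub}}

\begin{Prop}\label{P:key}
Let $T=\Theta+dd^cu$ be a closed positive current in an admissible class, with $\Theta$ K\"ahler and $u$ bounded near $K$. Let $O\Subset X$ be an open neighborhood of $K$ with $bO\subset\supp T$, and put
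\[
\mu(\de)=\min\Big\{1,\ \inf_{x\in bO}\|T\|(B(x,\de))\Big\}>0.
\]
Suppose that for every $A>1$ there are arbitrarily small $\de>0$ with
\begin{equation}\label{E:gap}
\|T\|(K_{A\de})\le\mu(\de)\exp\big(-A\de^{-2n}\log(1/\de)\big).
\end{equation}
Then $r(K)\subset O$.
\end{Prop}

\begin{proof}
Fix $x_0\notin O$ and a large domain $X'\supset\overline O\cup\{x_0\}$. We may assume that $u\le0$ on $X'$ and $u\ge-M$ near $K$. By admissibility and the $dd^c$-lemma, $\Theta=\sum_st_s\,dd^c\phi_s$ near $\overline{X'}$. Here the sum is finite, $t_s\in\rl$, and $\phi_s$ is a smooth metric on a bundle $L_s\in G$, possibly the trivial one. With $C_1$ from Lemma~\ref{L:means}, set
\begin{gather*}
P=(C_1+1)M+2n+2,\qquad R=30C_1e^P,\\
\eps=\de^P,\qquad c=\log(1/\de),\qquad c'=(C_1+1)c.
\end{gather*}
We will choose $A\geq C_1R+25$ large, and then $\de$ small satisfying \eqref{E:gap}. Constants $C$ and $O(\cdot)$ do not depend on $A$ or $\de$.

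\smallskip\noindent\emph{Step 1: local frames.}
Let $\{x_i\}$ be a maximal $\de$-separated subset of $\overline O$, and put $B_i=B(x_i,\de)$ and $m_i=\de^{2-2n}\|T\|(20B_i)$. Call $i$ and $j$ neighbors if $2B_i$ meets $2B_j$. There are $O(\de^{-2n})$ indices, each with $O(1)$ neighbors.

On $20B_i$ take frames $\tau_{si}$ of the $L_s$ from a fixed finite atlas. The weights $\phi_{si}=-\log\|\tau_{si}\|$ are bounded. For neighbors, $\tau_{sj}=e^{g_{sij}}\tau_{si}$ on $5B_i$ with $g_{sij}$ holomorphic and bounded. By Lemma~\ref{L:loc},
\[
\sum_st_s\phi_{si}+u=v_i+\re f_i\ \text{ on }10B_i,\qquad\avg_{10B_i}|v_i|\le Cm_i.
\]
Thus $\psi_i=v_i-u$ is a smooth potential of $\Theta$. The holomorphic function $f_{ij}=f_j-f_i+\sum_st_sg_{sij}$ on $5B_i$ has real part $v_i-v_j$. Hence there is $\alpha_{ij}\in\rl$ with
\[
|f_{ij}-2\pi\I\alpha_{ij}|\le C(m_i+m_j)\quad\text{on }2B_i.
\]

\smallskip\noindent\emph{Step 2: an approximately holomorphic section.}
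Apply Lemma~\ref{L:pigeon} to the $m_i$ and to the real numbers $\alpha_{ij}$ and $t_s$, with $k_0=\lceil1/(\eps\mu(\de))\rceil$. We get $k\le\mu(\de)^{-1}\exp(C\de^{-2n}\log(1/\de))$. So, if $A$ is large enough, \eqref{E:gap} gives
\begin{equation}\label{E:small}
k\de^{2-2n}\|T\|(K_{A\de})\le\eps.
\end{equation}
Every index is either \emph{low}, meaning $km_i\le\eps$, or \emph{high}, meaning $km_i\ge1/\eps$. If $x_i$ is within $10\de$ of $bO$, then $m_i\ge\mu(\de)$ and $i$ is high. Hence $10B_i\subset O$ for low $i$. If $B_i$ meets $K$, then $i$ and all its neighbors are low, by \eqref{E:small}.

Let $l_s$ be the integer nearest to $kt_s$, and let $L=\bigotimes L_s^{l_s}$. Its curvature on $X'$ is $k\Theta+O(\eps)$, so $L$ is a positive bundle in $G$. The frames $e_i=e^{kf_i}\bigotimes\tau_{si}^{l_s}$ of $L$ satisfy $e_j/e_i=\exp(kf_{ij}+O(\eps))$. For low neighbors, therefore, $e_j/e_i=1+O(\eps)$ on $2B_i$.

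Choose $\chi_i\in C_0^\infty(2B_i)$ with $0\le\chi_i\le1$, $|d\chi_i|\le C/\de$ and $\sum\chi_i=1$ on $\overline O$. Put $\sigma=\sum_{i\text{ low}}\chi_ie_i$. On $2B_i$, for $i$ low, we have
\begin{equation}\label{E:sigma}
\begin{cases}
\sigma/e_i=1+O(\eps),\ \ |\dbar\sigma/e_i|\le C\eps/\de&\text{if all neighbors of $i$ are low},\\
|\dbar\sigma/e_i|\le C/\de&\text{otherwise}.
\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 3: the weight.}
Note that $k\ge1/\eps\ge2c'$. Set
\[
\hat u=\inf_{0<r<R\de}\big((k-c')u_r+c\log(R\de/r)\big),\qquad\|\cdot\|_*=\|\cdot\|e^{-\hat u}.
\]
By Lemma~\ref{L:means}(iii), $\hat u$ is $(k-c)\Theta$-psh. So the singular metric $\|\cdot\|_*$ on $L|_{X'}$ has curvature at least $(c-1)\Theta$. We have $\|e_i\|_*=e^{-\Psi_i+O(\eps)}$, where
\[
\Psi_i=k\psi_i+\hat u=c'\psi_i+\inf_{0<r<R\de}\big((k-c')(\psi_i+u_r)+c\log(R\de/r)\big).
\]
Since $u\le0$ and $u_r\ge u$, both $\psi_i$ and $\psi_i+u_r$ are at least $v_i$. Hence $\Psi_i\ge kv_i$.

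Suppose that $i$ has a high neighbor $j$, and let $x\in2B_i$. Then $20B_j\subset B(x,30\de)$, so Lemma~\ref{L:means}(ii) gives $(k-c')\nu(x,r)\ge1/(C\eps)\ge c$ for $r\ge30C_1\de$. For these $r$,
\[
(k-c')(\psi_i+u_r)\ge(k-c')v_i+c\log\frac r{30C_1\de}.
\]
For smaller $r$, we have $c\log(R\de/r)\geq Pc$. Therefore $\Psi_i\ge kv_i+Pc$ on $2B_i$. Since $e^{-Pc}=\eps$, both cases of \eqref{E:sigma} give $\|\dbar\sigma\|_*\le C\eps\de^{-1}e^{-kv_i}$ on $2B_i$ for every low $i$. By Lemma~\ref{L:loc}(ii), applied to $kv_i$,
\begin{equation}\label{E:dbar}
\int_{X'}\|\dbar\sigma\|_*^2\le C\eps^2\de^{-2}.
\end{equation}

Now suppose that $B_i$ meets $K$. On $3B_i$ we have $v_i\le Cm_i$. So on $2B_i$ we have $\psi_i\le Cm_i+M$ and, by Lemma~\ref{L:means}(i) and (ii),
\[
\psi_i+u_{\de/C_1}\le Cm_i,\qquad u_{R\de}-u_{\de/C_1}\le C\de^{2-2n}\|T\|(K_{A\de}).
\]
Letting $r\to R\de$ in the infimum and using \eqref{E:small}, we get $\Psi_i\le c'M+C\eps$. That is,
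\begin{equation}\label{E:lower}
\|e_i\|_*\ge C^{-1}\de^{(C_1+1)M}\quad\text{on }2B_i.
\end{equation}

\smallskip\noindent\emph{Step 4: correction.}
Fix a function $g$ with compact support in $X'$ that is smooth off $x_0$ and equals $n\log|z|$ in coordinates centered at $x_0$. Then $dd^cg\ge-C\Theta$, and $e^{-2g}\le C\de^{-2n}$ on $\supp\sigma$. For small $\de$, the curvature $(c-1)\Theta$ exceeds by at least $\Theta$ the negative contributions of $dd^cg$ and of the Ricci form of $\Theta$. The $L^2$ existence theorem for singular metrics \cite[Th\'eor\`eme 5.1]{De82} and \eqref{E:dbar} then give a section $\eta$ on $X'$ with
\[
\dbar\eta=\dbar\sigma,\qquad\int_{X'}\|\eta\|_*^2e^{-2g}\le C\eps^2\de^{-2n-2}.
\]
The section $S=\sigma-\eta$ is holomorphic. It vanishes at $x_0$, because $\sigma=0$ near $x_0$ and $e^{-2g}$ is not integrable there. If $B_i$ meets $K$, then \eqref{E:sigma} and \eqref{E:lower} give
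\[
\avg_{2B_i}|S/e_i-1|^2\le C\eps^2+C\eps^2\de^{-4n-2-2(C_1+1)M}\le C\de^2.
\]
For small $\de$ it follows that $S$ has no zero on $B_i$. So $S$ has no zero on $K$, and $x_0\notin r(K)$.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
Let $O\Subset X$ be any open neighborhood of $K$. Since $\theta\ne0$ on $bO$, we have $\mu(\de)\ge\de^{2n}/C$. On the other hand, $\|\theta\|(K_{A\de})\le C\exp(-(A\de)^{-a})$ with $a>2n$. So \eqref{E:gap} holds for small $\de$, and $r(K)\subset O$.
\end{proof}

The following special case is a version of results in \cite{DS,Gu}.

\begin{lemma}\label{L:supp}
If a closed positive current $T$ in an admissible class vanishes near $K$, then $r(K)$ lies in the union $W$ of the components of $X\setminus\supp T$ that meet $K$.
\end{lemma}

\begin{proof}
If $X$ is Stein, add to $T$ a semipositive form $dd^c(\lambda\circ\rho)$ that vanishes near $K$ and is strictly positive off a compact set. This shrinks $W$ and makes it relatively compact. Now apply Proposition~\ref{P:key} with $O=W$. The potential $u$ is smooth near $K$, and the left side of \eqref{E:gap} is zero.
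\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sub}]
Necessity follows from (a)$\Rightarrow$(c). Conversely, let $T=\Theta+dd^cu\geq0$ lie in an admissible class and equal $dd^c\varphi$ on $V\supset K$. Then $u$ is continuous on $V$. Given neighborhoods $V_1\Subset V_2\Subset V$ of $K$, choose $c>0$ and $0<\eps<1$ so that $\varphi>3c$ on $\overline{V_2}\setminus V_1$ and $\eps|u|<c$ on $\overline{V_2}$. The current $(1-\eps)T+\eps\Theta$ equals $dd^c(\varphi-\eps u)$ on $V_2$. Replace it there by $dd^c\max(\varphi-\eps u,2c)$. The new current has the same class, vanishes near $K$, and is at least $\eps\Theta$ off $\overline{V_1}$. By Lemma~\ref{L:supp}, $r(K)\subset\overline{V_1}$.
\end{proof}

\section{Proof of (c)$\Rightarrow$(a)}

On a Riemann surface every proper compact subset is convex, so we assume $n\ge2$. The obstruction to extension will be a curve that falls apart in $U$ but is connected through the hull.

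\begin{lemma}\label{L:curve}
Let $U\Subset X$ be open, and suppose there is a smooth strictly psh function $\rho_0$ near $\overline U$. Let $W\not\subset\overline U$ be a connected open set, and let $V\subset U\cap W$ be open and nonempty. Then there are a psh function $\psi\le0$ on $U$, finite almost everywhere and with $e^\psi$ continuous, a connected Riemann surface $D$, and a holomorphic map $F:D\to W$ such that $\psi\circ F$ is $-\infty$ on a nonempty open subset of $F^{-1}(V)$ and finite at some point of $F^{-1}(V)$.
\end{lemma}

\begin{proof}
Join $V$ to $W\setminus\overline U$ by an embedded real-analytic arc in $W$. Embed $X$ in some $\mathbb C^N$, after removing a hyperplane section that misses the arc if $X$ is projective. The arc is polynomially convex \cite{St}. Near it, its complexification is the regular zero set of a holomorphic map to $\mathbb C^{n-1}$. Approximate this map by a generic polynomial map. By Sard's or Bertini's theorem, we obtain a closed connected smooth curve $\Sigma\subset X$ such that some component of $\Sigma\cap W$ contains a point $x\in V$ and a point $y\notin\overline U$.

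The surface $\Sigma^*=\Sigma\setminus\{y\}$ is Stein. Hence a neighborhood of it in $X$ can be identified with a neighborhood of $\Sigma^*\times\{0\}$ in $\Sigma^*\times\mathbb C^{n-1}$ \cite[\S3.3]{Fo}. Let $v$ be the fiber variable. Take $\tau\in\mathcal O(\Sigma^*)$ with a pole at $y$. After multiplying $\tau$ by a small constant, we have $|\tau|<1/2$ on a neighborhood $\Sigma_0\Subset\Sigma^*$ of $\Sigma\cap\overline U$, and $\tau$ takes the value $1$ very near $y$. So there is a loop in $\Sigma^*\cap W$, based at $x$, along which $1-\tau$ has no zero and has nonzero winding number. Let $g=\log(1-\tau)$ be the principal branch on $\Sigma_0$.

Let $\chi$ be a cutoff function, supported in a thin tube over $\Sigma_0$, that equals $1$ near $\Sigma\cap\overline U$. For small $\eps>0$, the graph $\{v=(\eps g,0,\dots,0)\}$ over $\Sigma_0$ meets $\overline U$ only in the interior of $\{\chi=1\}$. Thus, for suitable constants,
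\[
\psi=\chi\log|v-(\eps g,0,\dots,0)|+C\rho_0-C'
\]
is psh and negative on $U$, and it has poles exactly on the graph. Continue $g$ along the loop. Let $D$ be a connected, relatively compact neighborhood of the lifted path in the Riemann surface of $g$, with projection $\pi$ to $\Sigma^*$. For small $\eps$, the map $F=(\pi,\eps g,0,\dots,0)$ sends $D$ into $W$ and sends both ends of the path into $V$. Near the initial point its image lies in the graph. At the terminal point it does not.
\end{proof}

Assume (c). Applying it to $\varphi=0$ gives $\Theta+dd^cu=0$ near $K$ for some K\"ahler form $\Theta$, so $-u$ is smooth and strictly psh there. Hence every sufficiently small neighborhood $U$ of $K$ is as in Lemma~\ref{L:curve}. Fix such a $U$, a point $x_0\in r(K)$, and a large domain $X'\supset\overline U\cup\{x_0\}$. It suffices to prove that $x_0\in\overline U$.

\smallskip\noindent\emph{Step 1: a category argument.}
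The set $\mathcal B=\{\varphi\in PSH(U):0\le\varphi\le1\}$ is compact in $L^1(U)$. There are countably many Hodge forms $\Theta_l$ such that every Hodge class agrees near $\overline{X'}$ with one of the $[\Theta_l]$. Let $V_m\subset U$ be a neighborhood basis of $K$. Let $E_{lm}$ consist of those $\varphi\in\mathcal B$ for which there is a $\Theta_l$-psh function $u\le0$ on $X'$ with
\[
\sup_{\overline U}u\ge-m,\qquad\Theta_l+dd^cu=dd^c\varphi\ \text{ on }V_m.
\]
These functions $u$ lie in a compact subset of $L^1_{\rm loc}(X')$, so $E_{lm}$ is closed. By (c), the sets $E_{lm}$ cover $\mathcal B$. By Baire's theorem, one of them has an interior point $\varphi_*$. Replacing $\varphi_*$ by $(1-c)\varphi_*+c$ for small $c>0$, we may assume $\varphi_*\ge c$. Write $\Theta=\Theta_l$, and fix a neighborhood $V\Subset V_m$ of $K$.

\smallskip\noindent\emph{Step 2: uniform extension.}
We claim that there is $C$ such that, for every continuous psh function $\varphi$ on $U$ with $0\le\varphi\le c$, some $\Theta$-psh function $u$ on $X'$ satisfies
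\begin{equation}\label{E:unif}
-C\le u\le0,\qquad\Theta+dd^cu=dd^c\varphi\ \text{ on }V.
\end{equation}

Choose a sequence $f_\nu:\overline{\mathbb D}\to X'$ that is $C^1$-dense among closed analytic discs. The union $Y$ of their images is locally pluripolar. By Josefson's theorem on Stein and on compact K\"ahler manifolds \cite{Be,GZ}, $Y$ lies in the polar set of a quasi-psh function on $X$. Adding a multiple of $\rho_0$ and a constant, we get a psh function $\psi\le0$ on $U$ that is finite almost everywhere and equals $-\infty$ on $Y\cap U$.

The functions $\varphi_j=\max(\varphi,\varphi_*+\psi/j)$ belong to $\mathcal B$, tend to $\varphi_*$, and equal $\varphi$ on $Y\cap U$. For large $j$ they lie in $E_{lm}$; let $u_j$ be the associated functions. On $V_m$, the functions $h_j=u_j-\varphi_j$ satisfy $dd^ch_j=-\Theta$ and are bounded in $L^1_{\rm loc}$. So a subsequence converges locally uniformly to a smooth function $h$, with $|h|\le C$ on $V$ for a constant $C$ independent of $\varphi$. Also $\varphi+h\le0$, since $\varphi+h_j\le u_j$.

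Let $H=\varphi+h$ on $V$ and $H=0$ on $X'\setminus V$. This function is upper semicontinuous. For a closed disc $f$, put
\[
\mathcal H(f)=\int_{\mathbb D}\log\frac1{|\zeta|}\,f^*\Theta+\avg_{b\mathbb D}H\circ f.
\]
On $Y$ we have $u_j\le H+o(1)$ uniformly along the subsequence, with equality on $Y\cap V$. Jensen's formula for $u_j\circ f_\nu$ therefore gives $H(f_\nu(0))\le\mathcal H(f_\nu)$ whenever $f_\nu(0)\in V$. Since $\mathcal H$ is upper semicontinuous and $H$ is continuous on $V$, the same inequality holds for every closed disc centered in $V$.

By \cite[Theorem 1.1]{Ma}, the function $u(x)=\inf\{\mathcal H(f):f(0)=x\}$ is the largest $\Theta$-psh minorant of $H$. We have just shown that $u=H$ on $V$, and \eqref{E:unif} follows.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\mathcal Z$ be the nonempty set of functions that satisfy \eqref{E:unif} with $\varphi=0$. Take a sequence $u^{(i)}$, $i\geq1$, dense in $\mathcal Z$, and put $T=\Theta+dd^c\sum2^{-i}u^{(i)}$. Let $W$ be the union of the components of $X'\setminus\supp T$ that meet $K$. Then $\Theta+dd^cu=0$ on $W$ for every $u\in\mathcal Z$. Lemma~\ref{L:supp}, applied on $X'$ to the restrictions of the bundles in $G$, shows that $x_0\in W$. We finish by proving that $W\subset\overline U$.

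If not, apply Lemma~\ref{L:curve} to a component of $W$ not contained in $\overline U$, and to its intersection with $V$. We obtain $\psi$ and $F$. Let $u_j$ satisfy \eqref{E:unif} for $\varphi=c+\max(\psi/j,-c)$. A subsequence converges in $L^1$ to some $u\in\mathcal Z$, and $u$ is smooth on $W$. The functions $w_j=u_j-u$ are psh on $W$ and tend to $0$ in $L^1$. By Hartogs' lemma, $\limsup w_j\le0$ locally uniformly on $W$. On $V\cap W$, the functions $w_j-\max(\psi/j,-c)$ are pluriharmonic and tend to $0$ in $L^1$, hence locally uniformly.

It follows that the subharmonic functions $w_j\circ F$ tend to $0$ at one point of $D$. By the maximum principle, their only possible limit in $L^1_{\rm loc}(D)$ is $0$. But they tend to $-c$ on a nonempty open set. This contradiction completes the proof of Theorem~\ref{T:main}.\qed

\section{Proof of Theorem~\ref{T:ex}}

We build a chain of gaps in a compact set, arranged so that a hypersurface which misses one gap must miss the preceding one. The $i$th gap carries a current of size about $2^{-i}$. We then pack the chain into $\Cn$ so that the $i$th gap has size nearly $i^{-1/2n}$. Write $w=x+\I y$ for points of the model space $\Cn$. We may assume $a>n$.

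\smallskip\noindent\emph{Step 1: the chain.}
For each $k\ge k_0$, run a unit-step path once through all lattice points of the cube $[2^k,2^{k+1}]^n$, from its lowest corner to its highest. This is possible because $2^k+1$ is odd. The large integer $k_0$ is fixed in Step 3. Concatenate these paths, and displace the midpoint of every edge by one fixed vector of length less than $1/10$ that is parallel to no coordinate axis.

We get a polygonal path with vertices $p_0,p_1,\dots$, edges $e_i=[p_i,p_{i+1}]$, and edge midpoints $q_i$. It has finitely many edge vectors, consecutive edges are not parallel, and nonconsecutive edges are at least $1/4$ apart. All coordinates of $p_i$ are comparable to $i^{1/n}$ for $i\geq1$. Put $\Gamma_i=[q_{i-1},p_i]\cup[p_i,q_i]$ and $\Gamma=\bigcup_{i\ge1}\Gamma_i$. Let $N_i$ be the $\eta$-neighborhood of $\Gamma_i$ in $\rl^n$, for a small fixed $\eta$.

Choose real affine functions $\lambda_i$ that vanish on $e_i$ and are nonconstant on $e_{i\pm1}$, with linear parts taken from a finite set. Put $\lambda_i^-=\pm2^{1-i}\lambda_{i-1}$ and $\lambda_i^+=\pm2^{-i}\lambda_i$, with signs such that $\lambda_i^-\le0$ on $e_i$ and $\lambda_i^+\le0$ on $e_{i-1}$. Let $u_i=\max(0,\lambda_i^-,\lambda_i^+)$. Near $q_i$ we have $u_i=\max(0,\lambda_i^+)$ and $u_{i+1}=\max(0,\pm\lambda_i^+)$. So there $u_i-u_{i+1}$ is an affine function $h_i$, equal to $0$ or $\lambda_i^+$. Consequently
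\[
u=u_i-\sum_{l\ge i}h_l\quad\text{on }N_i
\]
defines a locally convex function on $\bigcup N_i$, with $|u|\le C2^{-i}$ on $N_i$. Let $\W$ be the set where $u$ is not locally affine.

We also need truncations $u^j$. On $N_i$ with $i<j$, let $u^j=u_i-\sum_{i\le l<j}h_l$. On $N_j$, let $u^j=\lambda_j^-$ where $\lambda_j^->\max(0,\lambda_j^+)$, and $u^j=0$ elsewhere. On $N_i$ with $i>j$, let $u^j=0$. These definitions agree on overlaps. The function $u^j$ is discontinuous, but it is locally affine off $\W$, and $|u-u^j|\le Cj2^{-\max(i,j)}$ on $N_i$.

\begin{lemma}\label{L:force}
For every small $\eta_1>0$ there are $\eta_2,\eps\in(0,\eta_1)$ with the following property. Let $P$ be holomorphic on the $\eta_1$-neighborhood of $\Gamma_i$ in $\Cn$, and suppose that the real part of each of its zeros lies within $2\eps$ of $\W$. If $P$ has no zero on $B(q_i,\eta_2)$, then it has no zero on $B(q_{i-1},\eta_2)$.
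\end{lemma}

\begin{proof}
There are finitely many configurations up to translation, so we may fix $i$. Fix $\eta_2$ much smaller than $\eta_1$, and suppose that no $\eps$ works. Along a subsequence, the zero sets of counterexamples converge in the local Hausdorff sense to a relatively closed set $Z\subset\W+\I\rl^n$. This set misses $B(q_i,\eta_2)$ and meets $\overline B(q_{i-1},\eta_2)$. It has the following property.

\smallskip
$(*)$ \emph{Let $Q$ be a small closed bidisc centered at $q\in Z$ in a complex $2$-plane. If $g$ is pluriharmonic near $Z\cap Q$, then $g(q)\le\max_{Z\cap bQ}g$.}
\smallskip

\noindent To see this, translate $Q$ to be centered at zeros tending to $q$, apply the maximum principle on the zero sets, and pass to the limit.

Take real affine coordinates $(\xi_1,\xi_2,\xi')$ with $\xi_1=2^i\lambda_i^-$, $\xi_2=2^i\lambda_i^+$ and $\xi'=0$ on $\Gamma_i$, and let $\zeta$ be their complexification. The set $\W$ consists of three walls:
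\[
\{\xi_1=0\ge\xi_2\}\ni q_{i-1},\qquad\{\xi_2=0\ge\xi_1\}\ni q_i,\qquad\{\xi_1=\xi_2\ge0\}.
\]
Consider the leaves $A_t=\{\zeta_1=\I t,\ \xi_2<0\}$ and $A'_t=\{\zeta_2=\I t,\ \xi_1<0\}$.

We first show that $Z\cap A_t$ is open in $A_t$; the same proof applies to $A'_t$. Let $q\in Z\cap A_t$, and suppose that $q'\in A_t\setminus Z$ is very close to $q$. In the $2$-plane through $q$ spanned by the $\zeta_1$-direction and $q'-q$, use coordinates $\sigma=\zeta_1-\I t$ and $\tau$, with $q=(0,0)$ and $q'=(0,\tau')$. Here $|\tau'|<r/2$, where $r$ is such that the bidisc of radius $r$ meets only the first wall. For small $s$, the set $Z$ misses $\{|\sigma|\le s,\ |\tau-\tau'|\le s\}$. Since $\sigma$ is imaginary on $Z$, the function $-\log|\tau-\tau'|+A\re\sigma^2$ violates $(*)$ on $Q=\{|\sigma|\le s,\ |\tau|\le r\}$ when $A$ is large.

Now $Z$ contains a point of some $A_t$ near $q_{i-1}$, with $t=O(\eta_2)$. Following this leaf along $e_{i-1}$ and taking the closure, we find that $q=(\I t,0,0)\in Z$. For small $|t'|$, the leaf $A'_{t'}$ meets $B(q_i,\eta_2)$. So $Z$ misses the part of that leaf in the convex $\eta_1$-neighborhood of $[p_i,q_i]$. Hence, near $q$, the set $Z$ lies over the first and third walls. On these walls $\xi_2-2\xi_1\le-\frac12|(\xi_1,\xi_2)|$. Therefore
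\[
\xi_2-2\xi_1+\re\big((\zeta_1-\I t)^2+\zeta_2^2\big)
\]
has a strict local maximum at $q$ on $Z\cap\{\zeta'=0\}$. This contradicts $(*)$.
\end{proof}

\noindent\emph{Step 2: a psh function on a tube.}
Choose functions $b,\chi:\rl^n\to[0,1]$ with bounded derivatives of all orders as follows. The function $b$ is $0$ within $\eta/4$ of $\Gamma$ and is $1$ at distance at least $\eta/2$. The function $\chi$ is $1$ within $\eta/2$ of $\Gamma$ and is $0$ at distance at least $3\eta/4$. Let $\psi\ge0$ be a smooth function on $\rl^n$ with small Hessian that vanishes for $|x|\le2$ and exceeds $4n+1$ for $|x|\ge R_0$. For small $\kappa>0$, the functions
\[
\varrho_i(w)=|y|^2+\kappa b(x)-\kappa/2-\psi(x-p_i)
\]
are uniformly strictly psh. On the tube $\{\max|y_l|<2\}$, $\varrho_i$ is negative when $|x-p_i|\ge R_0$.

Fix $\eta_1$ with $3\eta_1<\min(\eta/4,\sqrt{\kappa/2},1/4)$, and take $\eta_2$ and $\eps$ from Lemma~\ref{L:force}. Let $\wt u$ be the convolution of $u$ with a smooth kernel that is positive exactly on $\{|x|<\eps\}$. The Hessian of $\wt u$ vanishes exactly where $\dist(x,\W)\ge\eps$. Let $\Lambda$ be a smooth convex function with $\Lambda=0$ on $(-\infty,0]$ and $\Lambda'>0$ on $(0,\infty)$. Put
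\[
v=\chi\wt u+M\sum_{i\ge1}2^{-i}\Lambda(\varrho_i).
\]
Over $N_i\cap\supp d\chi$ we have $\varrho_i\ge\kappa/2$. So for large $M$ the function $v$ is psh on the tube, and strictly psh over $\supp d\chi$. Within $2\eta_1$ of $\Gamma$ we have $v=\wt u$. Also, $v$ is a sum of terms, the $i$th of which is supported in $\{|x-p_i|\le R_0\}$ and is $O(2^{-i})$ in each $C^k$.

\smallskip\noindent\emph{Step 3: winding the tube around the origin.}
Fix $\gamma$ with $1/2<\gamma<n/a$. For a large integer $m$, put $\alpha=\gamma/m$ and $\beta=1+\alpha-\gamma$, so that $0<\beta<1/2$. On the half-strip $S=\{x>x_0,\ |y|<2\}\subset\mathbb C$, with $x_0$ large, let
\[
f(w)=w^{-\alpha}\exp(\I w^\beta).
\]
Then
\[
\log|f|=-\alpha\log x+O(x^{\beta-1}),\quad\arg f=x^\beta+O(1/x),\quad|f'|\asymp x^{-\gamma}\asymp|f|^m.
\]
The map $f$ is injective. Indeed, $\log f$ is injective, because its derivative has positive imaginary part on the convex set $S$. So if $f(w)=f(w')$ with $w\ne w'$ and $x\le x'$, then $x'^\beta-x^\beta\ge6$, and hence $\log(x'/x)\ge x^{-\beta}$. But $|f(w)|=|f(w')|$ gives $\log(x'/x)=O(x^{\beta-1})$, which is impossible because $\beta<1/2$.

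Thus $F=(f,\dots,f)$ embeds $S^n$ in the unit ball. Fix $k_0$ with $2^{k_0}>x_0+R_0+1$. Let $\chi_0(y)$ be a cutoff function that equals $1$ near $\{\max|y_l|\le1/2\}$ and is supported in $\{\max|y_l|<1\}$. Extend $v_0=(\chi_0v)\circ F^{-1}$ by zero to $\Cn$. By Koebe's and Cauchy's estimates, its $i$th term has $C^k$ norm $O(i^{C_k}2^{-i})$ and is supported where $|z|\asymp i^{-\alpha/n}$. So $v_0$ is smooth, and it is psh off the sets
\[
E_i=F\big(\{|x-p_i|\le R_0,\ 1/2\le\max|y_l|\le1\}\big).
\]

To compensate on $E_i$, put $\de_i=c\,i^{-\gamma/n}$ with $c$ small, and let
\[
\beta_i=\sum_{l=1}^n\sum_\zeta dd^c\wt\max\big(\log|z_l-\zeta|,\ \log\de_i+|z|^2\big).
\]
Here $\zeta$ runs through a $\de_i/e$-net, of bounded cardinality, in the planar set $f(\{|x-p_{i,l}|\le R_0,\ 1/2\le|y|\le1\})$. In the unit ball, each summand equals $dd^c|z|^2$ for $|z_l-\zeta|\le\de_i/e$ and vanishes for $|z_l-\zeta|\geq e^2\de_i$. Hence $\beta_i\ge dd^c|z|^2$ on $E_i$, and $\beta_i=0$ on a ball about $0$ of radius comparable to $i^{-\alpha/n}$. By Koebe's theorem, $\beta_i=0$ also on $F(\{\max|y_l|\le1/4\})$. Each $C^k$ norm of $\beta_i$ on a bounded set grows polynomially in $i$. For a large constant $C_0$, the form
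\[
\theta=dd^cv_0+C_0\sum_{i\ge1}i^{C_0}2^{-i}\beta_i+dd^c\Lambda(|z|^2-1)
\]
is therefore smooth, closed and semipositive. It is strictly positive on each $E_i$ and for $|z|>1$. On bounded sets it satisfies
\begin{equation}\label{E:origin}
|\theta(z)|\le C\exp(-c|z|^{-n/\alpha}),
\end{equation}
where, from now on, $c$ denotes various positive constants.

Define $\theta^j$ by the same formulas, with $u^j$ in place of $u$ and with the sums over $i$ restricted to $i\le j$. Then $\theta^j$ is closed, vanishes near $0$, and tends to $\theta$ uniformly on compact sets. Moreover, $\theta^j$ vanishes wherever $\theta$ does. Indeed, a zero $z\neq0$ of $\theta$ lies outside the regions where the cutoffs $\chi$ and $\chi_0$ contribute. So $\theta(z)$ is a sum of semipositive terms, and each of them vanishes. The smoothing of $u^j$ has zero Hessian wherever $\wt u$ does.

Consider the compact set
\[
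K_0=\{0\}\cup F\big(\{\dist(w,\Gamma)\le\eta_1,\ \dist(x,\W)\ge2\eps\}\big).
\]
By Koebe's theorem,
\begin{equation}\label{E:K0}
\theta=0\ \text{ on }B(z,c|z|^m)\quad\text{for all }z\in K_0\setminus\{0\}.
\end{equation}
If an entire function $P$ has no zero on $K_0$, then it has none near $0$. So $P\circ F$ has no zero on $B(q_i,\eta_2)$ for large $i$. By Lemma~\ref{L:force} and downward induction, $P(F(q_0))\ne0$. Thus $F(q_0)\in r(K_0)$. On the other hand, $\theta(F(q_0))\ne0$, because $q_0\in\W$.

\smallskip\noindent\emph{Step 4: the set $K$.}
It remains to make the form strictly positive off its zero set. Let $\mathcal P$ be the space of polynomial maps $t:\Cn\to\Cn$ with terms of degrees $m$ and $m+1$ only, with a Euclidean norm, and put $\Phi_t(z)=z+t(z)$. At each $z\ne0$, the $1$-jet of $t\in\mathcal P$ can be prescribed arbitrarily. For $|z|\le1$, the set $\{t(z):|t|\le s\}$ contains the ball of radius $cs|z|^m$ about $0$ and lies in the ball of radius $Cs|z|^m$. For small $s_0$ and for $0<s<s_0$, define
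\[
K=\{z:\theta(\Phi_t(z))=0\text{ whenever }|t|\le s_0\},\qquad\theta_s=\int_{|t|<s}\Phi_t^*\theta\,dt.
\]
The set $K$ is compact, lies in the closed unit ball, and contains $K_0$ by \eqref{E:K0}. It does not contain $F(q_0)$, so it is not rationally convex.

If $z\notin K$, then $\theta(\Phi_t(z))\ne0$ for some $|t|<s_0$. Varying the differential of $t$ at $z$ while keeping $t(z)$ fixed, we see that $\theta_s$ is strictly positive at $z$ for every $s>|t|$.

If $z_0\in K$, $|z-z_0|\le c_s|z_0|^m$ with $c_s$ small, and $|t|\le s$, then $\Phi_t(z)=\Phi_{t'}(z_0)$ for some $|t'|\le s_0$. Hence $\theta_s(z)=0$. Taking for $z_0$ a point of $K$ nearest to $z$, we conclude that $|z|\le C_sd_K(z)^{1/m}$ whenever $\theta_s(z)\ne0$ and $d_K(z)\le1$. Since $n/(m\alpha)=n/\gamma>a$, the estimate \eqref{E:origin} now gives
\[
|\theta_s|\le C_s\exp(-d_K^{-a})\quad\text{for }d_K\le1.
\]
Let $s_l$ increase to $s_0$, and let $\eps_l>0$ decrease rapidly. Then $\sum\eps_l\theta_{s_l}$ is the form required in (i).

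For (ii), let $\varphi$ be smooth and strictly psh near $K$, and let $\chi_1$ be a cutoff function supported in its domain and equal to $1$ near $K$. For $s$ close to $s_0$ and $M_1$ large, $dd^c(\chi_1\varphi)+M_1\theta_s$ is strictly positive on $\{|z|\le3\}$. This remains true when $\theta_s$ is replaced by $\theta_s^j=\int_{|t|<s}\Phi_t^*\theta^j\,dt$ with $j$ large. The form $\theta_s^j$ vanishes near $0$. By the preceding paragraph, it also vanishes near every other point of $K$. Finally, add $dd^c\lambda(|z|^2)$, where $\lambda$ is a rapidly increasing convex function that vanishes on $[0,4]$. The result is a K\"ahler form on $\Cn$ that equals $dd^c\varphi$ near $K$.\qed

\end{document}
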